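\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\U{{\mathbb U}}
\def\hP{\widehat{\mathbb P}}
\def\hE{\widehat{\mathbb E}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\1{{\bf 1}}

\keywords{random walk in random environment, ballisticity, ellipticity, trap, subordinator, aging}
\subjclass[2020]{primary 60K37; secondary 60G52, 60F17}
\title[Traps that do not fit in a cube]{Traps that do not fit in a cube: zero speed, scaling limit and aging for elliptic random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize \noindent{\slshape\bfseries Abstract.}
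Fribergh and Kious conjectured that a random walk in an elliptic i.i.d.\ environment on $\Z^d$, under the usual strong transience conditions, is ballistic as soon as its exit time from a unit cube is integrable. We disprove this in every dimension $d\ge2$: the speed can vanish although the exit time from every finite set is integrable. For $d\ge3$ the conjecture also fails in an environment with pure power-law tails, because of a trap with eight sites. For $d\ge4$ the walk in this environment converges to the inverse of a stable subordinator and ages according to the generalized arcsine law.}
\bigskip

\section{Introduction}

A random walk in an i.i.d.\ environment on $\Z^d$, $d\ge2$, may go to infinity in a fixed direction and still have zero speed. If the jump probabilities are bounded from below, this is excluded by Sznitman's conditions $(T)$ and $(T')$ \cite{sz01,sz02}, or by the polynomial condition of \cite{bdr}. If they are only positive, a few sites can pass the walk among themselves for a time of infinite mean. Such a set is called a {\it trap}. The question is which traps must be ruled out to recover a positive speed.

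In Dirichlet environments the worst trap is an edge \cite{tournier,st}, and stable limits were obtained in \cite{poudevigne}. For general laws, sufficient moment conditions were found by Campos and Ram\'irez \cite{cr} and improved by Bouchet, Ram\'irez and Sabot \cite{brs}. Fribergh and Kious \cite{fk} then proved that the speed vanishes when the annealed exit time from a unit cube is not integrable. They gave a sufficient condition for ballisticity formulated on a cube, and conjectured that the cube characterizes the zero-speed regime. The closest later work known to us is by Ram\'irez and Ribeiro \cite{rr}. It contains a computable criterion in the plane, and a criterion in all dimensions which asks for more than one moment of the exit time from a sufficiently large box.

There is a good reason to single out the cube. A finite set has an extreme point in each of the $2^d$ diagonal directions. One expects that moving these points to the corners of a cube produces a trap that is as deep as the original one, and no less likely.

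We show that the conjecture is false, for two independent reasons. First, in every dimension $d\ge2$, the depth of a trap can be built up from a number of sites that grows with the depth. As a result, no finite set detects the slowdown, and neither does the family of all finite sets. Second, from dimension three on, one point can be extreme in several directions, and a cube may need two copies of it. This gives a counterexample with pure power-law tails. We know of no earlier counterexample.

The method comes from Zindy's work on the directed trap model \cite{zindy}, which in turn follows \cite{esz}. There the walk is a time change of a biased simple random walk on $\Z$, the time outside isolated deep traps is negligible, and the Laplace transform of the time in one trap gives the scaling limit and, by Dynkin's theorem, aging. We use environments in which the last coordinate has this structure, with whole hyperplanes playing the part of the sites of $\Z$. The device of fixing the ratio of the two vertical jump probabilities already appears in an example of \cite{cr}. For a related scheme among random conductances, see \cite{fk2}.

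Section \ref{s:results} states the results. Section \ref{s:prelim} collects the estimates on the environment, the embedded walk and the traps. The two counterexamples are treated in Sections \ref{s:one} and \ref{s:two}, the scaling limit in Section \ref{s:scaling}, and aging in Section \ref{s:aging}. Section \ref{s:returns} proves a non-local criterion that is valid for general laws.

\section{Notations and main results}\label{s:results}

Let $d\ge2$ and $\U:=\{\pm e_1,\dots,\pm e_d\}$. An {\it environment} is an i.i.d.\ family $(\omega(x,\cdot))_{x\in\Z^d}$ of probability vectors on $\U$. We always assume {\it ellipticity}, meaning that all entries are positive. Under the quenched law $P^\omega_x$, the walk $(X_n)$ starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$. The annealed law is $\P_x$, and we drop the index when $x=0$. We write $|\cdot|$ for the $\ell^1$ norm, $T_U$ for the exit time from a set $U$, and $Q:=\{0,1\}^d$.

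The {\it height} of $x$ is $x\cdot e_d$, and $H_k$ is the hitting time of height $k$. The steps $\pm e_d$ are {\it vertical} and the others {\it horizontal}. The walk is {\it ballistic} if $X_n\cdot e_d/n$ has a positive limit. If the height tends to $+\infty$, the {\it regeneration times} $\tau_1<\tau_2<\cdots$ are the times $n\ge1$ such that $X_i\cdot e_d<X_n\cdot e_d\le X_j\cdot e_d$ for all $i<n\le j$. Put $\rho:=\max_{n\le\tau_1}|X_n|$. We use the following standard conditions.
\begin{itemize}
\item[$(E)_0$] There is $\eta>0$ with $\E[\omega(0,e)^{-\eta}]<\infty$ for all $e\in\U$.
\item[$(T)$] The height tends to $+\infty$ a.s., and $\E[\ee^{c\rho}]<\infty$ for some $c>0$.
\item[$(T')$] The height tends to $+\infty$ a.s., and $\E[\ee^{\rho^\theta}]<\infty$ for all $\theta\in(0,1)$.
\end{itemize}
Condition $(T)$ implies $(T')$, which implies the polynomial conditions assumed in \cite{cr,fk}. The conjecture of Fribergh and Kious says that, under these conditions, the walk is ballistic whenever $\max_{x\in Q}\E_x[T_Q]<\infty$.

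\begin{theorem}\label{t:one}
For every $d\ge2$ there is an elliptic i.i.d.\ environment satisfying $(E)_0$ and $(T)$ such that:
\begin{itemize}
\item[(i)] for every finite $U\subset\Z^d$ there is $s>1$ with $\max_{x\in U}\E_x[T_U^s]<\infty$;
\item[(ii)] $X_n/n\to0$, $\P$-almost surely.
\end{itemize}
\end{theorem}

All our examples perturb the homogeneous walk given by
\[
\omega_0(e_d):=\frac13,\qquad \omega_0(-e_d):=\frac16,\qquad \omega_0(\pm e_i):=\frac1{4(d-1)}\quad(i<d).
\]
We attach to the sites i.i.d.\ weights $u_x:\U\to(0,1]$ with $\max_e u_x(e)=1$, and set
\begin{equation}\label{eq:model}
\omega(x,e):=\frac{\omega_0(e)u_x(e)}{\sum_{e'}\omega_0(e')u_x(e')}.
\end{equation}
A site is {\it regular} if $u_x\equiv1$. The environment is {\it layered} if $u_x(e_d)=u_x(-e_d)$ almost surely.

\begin{definition}
Let $\mathcal O$ be a family of non-empty subsets of $\U$, called {\rm types}, with exponents $\gamma_O>0$, and let $\varepsilon>0$. In the associated {\rm power-law environment}, each site has type $O$ with probability $\varepsilon$ for each $O\in\mathcal O$, and is regular otherwise. A site $x$ of type $O$ receives an independent variable $W_x$ with $\P(W_x>t)=t^{-\gamma_O}$ for $t\ge1$, and
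\[
u_x(e):=1\quad(e\in O),\qquad u_x(e):=1/W_x\quad(e\notin O).
\]
A {\rm pattern} is a finite non-empty set $K\subset\Z^d$ with a type $O_x$ at each $x\in K$, such that $x+O_x\subset K$ for all $x\in K$. Its {\rm cost} is $\sum_{x\in K}\gamma_{O_x}$. We denote by $\alpha$ the least cost of a pattern, and call {\rm optimal} the patterns of cost $\alpha$.
\end{definition}

For $d\ge3$, consider the union of three unit squares
\begin{equation}\label{eq:S}
S:=\{0,\ e_1,\ e_2,\ e_3,\ -e_3,\ e_1+e_2,\ e_1+e_3,\ e_2-e_3\}.
\end{equation}
We take as types the eight sets $\{e\in\U: x+e\in S\}$, $x\in S$. Writing $\pm i$ for $\pm e_i$, and in the order of (\ref{eq:S}), these types and their exponents are
\begin{equation}\label{eq:types}
\begin{array}{ll}
\{+1,+2,+3,-3\},\ \{-1,+2,+3\},\ \{+1,-2,-3\},&\\
\{+1,-3\},\ \{+2,+3\}&\text{with }\gamma_O:=1/40,\\[1mm]
\{-1,-2\},\ \{-1,-3\},\ \{-2,+3\}&\text{with }\gamma_O:=1/4.
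\end{array}
\end{equation}
The last three types are called {\it costly}. The set $S$ is a pattern of cost $7/8$, so $\alpha\le7/8$.

\begin{theorem}\label{t:two}
Let $d\ge3$ and let $\varepsilon$ be small enough. The power-law environment (\ref{eq:types}) satisfies $(E)_0$ and $(T')$, and
\begin{itemize}
\item[(i)] $\max_{x\in Q}\E_x[T_Q^s]<\infty$ for all $0<s<11/10$;
\item[(ii)] $|X_n|\le n^{7/8+o(1)}$, $\P$-almost surely.
\end{itemize}
\end{theorem}

The next two theorems hold for every power-law environment whose types consist of horizontal steps. This includes (\ref{eq:types}) when $d\ge4$. Let $V_\alpha$ be the stable subordinator with $\E[\ee^{-\lambda V_\alpha(t)}]=\ee^{-t\lambda^\alpha}$, and let $V_\alpha^{-1}$ be its right-continuous inverse.

\begin{theorem}\label{t:scaling}
Consider a power-law environment with horizontal types, $\alpha<1$ and $\varepsilon$ small enough. There is $v^\#\in\R^d$ with $v^\#\cdot e_d>0$ such that, under $\P$ and for every $T>0$, the process $(n^{-\alpha}X_{\lfloor tn\rfloor})_{0\le t\le T}$ converges in law to $(v^\#V_\alpha^{-1}(t))_{0\le t\le T}$ for the uniform topology.
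\end{theorem}

\begin{theorem}\label{t:aging}
Under the same assumptions, let $R$ be at least the largest diameter of an optimal pattern. For every $h>1$,
\[
\lim_{n\to\infty}\P\big(|X_{\lfloor hn\rfloor}-X_n|\le R\big)=\frac{\sin(\alpha\pi)}{\pi}\int_0^{1/h}y^{\alpha-1}(1-y)^{-\alpha}\d y .
\]
\end{theorem}

Theorem \ref{t:one} shows that an exact criterion cannot consist of the integrability of exit times from finite sets. The total number $N$ of visits to the origin gives a criterion that is sharp up to logarithms. It is a simple consequence of the regeneration structure, and should be compared with the box criterion of \cite{rr}.

\begin{proposition}\label{p:returns}
Consider any elliptic i.i.d.\ environment satisfying $(T)$. If $\E[N(\log N)^d]<\infty$, the walk is ballistic. If the walk is ballistic, then $\P(N>t)=O\big((\log t)^{d+2}/t\big)$ as $t\to\infty$.
\end{proposition}

\begin{remark}
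The environment of Theorem \ref{t:one} has lacunary tails. We do not know whether the conjecture holds in $d=2$ under a regularity assumption on the tails. We also do not prove a scaling limit for (\ref{eq:types}) in $d=3$, where that environment is not layered.
\end{remark}

Below, $C$ and $c$ are positive constants that may vary from one occurrence to the next.

\section{Preliminary estimates}\label{s:prelim}

\subsection{The environment}
Put $\kappa:=\min_e\omega_0(e)$. By (\ref{eq:model}),
\begin{equation}\label{eq:bounds}
\kappa\,u_x(e)\le\omega(x,e)\le\omega_0(e)u_x(e)/\kappa .
\end{equation}
In particular, power-law environments satisfy $(E)_0$. We always assume that a site is non-regular with probability at most $\varepsilon_0$, a small constant depending only on $d$. Recall that at most $C^n$ connected sets of size $n$ contain a given site, with $C=C(d)$.

For $y\in U$, let $G_U(y)$ be the inverse of the $P_y^\omega$-probability of not returning to $y$ before $T_U$, and let $G:=G_{\Z^d}$. From any starting point, the number of visits to $y$ before $T_U$ is dominated by a geometric variable of mean $G_U(y)$. Hence, for finite $U$ and $s\ge1$,
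\begin{equation}\label{eq:exit}
E_x^\omega[T_U^s]\le C\sum_{y\in U}G_U(y)^s .
\end{equation}
We write $N_y$ for the total number of visits to $y$.

In a power-law environment, a step from $x$ is {\it open} if its direction belongs to the type of $x$, and {\it free} otherwise. All steps from regular sites are free. By (\ref{eq:bounds}), each open step has probability at least $\kappa$, and a step from a non-regular site $x$ is free with probability at most $1/(\kappa W_x)$.

The next lemma is the reason for the choice of $S$.

\begin{lemma}\label{l:cube}
For the types (\ref{eq:types}), every pattern contained in $Q$ has cost at least $11/10$.
\end{lemma}
\begin{proof}
Only three coordinates occur in the types, so we may assume that $Q=\{0,1\}^3$. Label each vertex by the signs of the three steps that stay in $Q$. A type can be placed at a vertex only if it consists of such steps. The table lists all the possibilities. Its last column gives the coordinates that occur in every admissible type.
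\[
\begin{array}{c|l|c}
\text{vertex}&\text{admissible types}&\text{forced coordinates}\\ \hline
(-,-,+)&\{-1,-2\},\ \{-2,+3\}&2\\
(-,+,+)&\{+2,+3\},\ \{-1,+2,+3\}&2,\,3\\
(-,+,-)&\{-1,-3\}&1,\,3\\
(+,+,-)&\{+1,-3\}&1,\,3\\
(+,+,+)&\{+2,+3\}&2,\,3\\
(+,-,+)&\{-2,+3\}&2,\,3\\
(+,-,-)&\{+1,-3\},\ \{+1,-2,-3\}&1,\,3\\
(-,-,-)&\{-1,-2\},\ \{-1,-3\}&1
\end{array}
\]
The vertices in two consecutive rows differ in one coordinate, and that coordinate is forced in both rows. A pattern that contains one of them therefore contains the other, so it contains all eight vertices. Rows $1$, $3$, $6$ and $8$ admit only costly types. The cost is thus at least $4/4+4/40$.
\end{proof}

\subsection{The embedded random walk}
We recall the renewal structure of \cite{sz}, valid when the height tends to $+\infty$ almost surely. Call {\it block $k$} the trajectory between $\tau_k$ and $\tau_{k+1}$, together with the environment at the heights in $[X_{\tau_k}\cdot e_d,X_{\tau_{k+1}}\cdot e_d)$, both seen from $X_{\tau_k}$. The blocks $k\ge1$ are i.i.d. They are distributed as the initial piece, up to $\tau_1$, under
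\[
\hP:=\P(\,\cdot\mid X_n\cdot e_d\ge0\text{ for all }n).
\]
The walk is ballistic if $\hE[\tau_1]<\infty$. Since $H_k\le\tau_k$, condition $(T')$ and the law of large numbers give
\begin{equation}\label{eq:linear}
\max_{n\le H_k}|X_n|=O(k)\qquad\text{a.s.}
\end{equation}

Suppose now that the environment is layered. Clusters of non-regular sites are finite, so the walk visits regular sites infinitely often and makes infinitely many vertical steps. At every site, a vertical step goes up with conditional probability $2/3$. Let $Y_k$ be the height after $k$ vertical steps. For almost every $\omega$, the process $Y$ is under $P^\omega$ a simple random walk on $\Z$ with bias $2/3$, and conditioning on $Y$ only prescribes the signs of the vertical steps. We use three consequences.
\begin{itemize}
\item After an upward step, the walk never returns to the height it has left with probability $1/2$.
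\item We have $\hP\le2\P$, and the environment has the same law under $\hP$ and $\P$.
\item The time $\tau_1$ is that of the $m$-th vertical step, where $m$ is the first regeneration time of $Y$. The variable $m$ has an exponential tail.
\end{itemize}
Let $\mathcal R:=\{X_n:n<\tau_1\}$.

\begin{lemma}\label{l:range}
In a layered environment, there is a variable $M$ with an exponential tail, depending only on the set of regular sites, such that
\[
P^\omega(|\mathcal R|>n)\le C\ee^{-cn}+\1_{\{M>n\}} .
\]
In particular, $(T)$ holds.
\end{lemma}
\begin{proof}
Let $M$ be the largest size of a connected set containing $0$ in which more than half of the sites are non-regular, with $M:=0$ if there is none. Then $\P(M>n)\le\sum_{k>n}(2C\sqrt{\varepsilon_0})^k$, which decays exponentially.

Let $\Lambda$ be the number of steps taken from regular sites before $\tau_1$. Each step from a regular site is vertical with probability $1/2$, independently of the past. Therefore
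\[
P^\omega(\Lambda>n)\le P^\omega(m>n/4)+\P\big(\mathrm{Bin}(n,1/2)\le n/4\big)\le C\ee^{-cn}.
\]
The set $\mathcal R$ is connected and contains at most $\Lambda$ regular sites, so $|\mathcal R|\le\max(2\Lambda,M)$. Finally, $\rho\le|\mathcal R|$.
\end{proof}

\subsection{Outside the main trap}
In this subsection and the next, the assumptions of Theorem \ref{t:scaling} are in force. A {\it trap} is a pattern that appears in the environment and in which every site can be reached from every other by open steps. Distinct traps are disjoint. The {\it depth} of a trap $K$ is $D(K):=\min_{x\in K}W_x$. If $K$ has cost $a$, then, given that it appears,
\begin{equation}\label{eq:depth}
\P(D(K)>t)=t^{-a},\qquad t\ge1 .
\end{equation}
An optimal pattern is a trap whenever it appears, since otherwise it would contain a cheaper pattern. Optimal patterns are therefore connected, and they have bounded size. Let $\mathcal K$ be the set of all of them; it consists of the translates of finitely many patterns. Write $r(K)$ for the distance from $0$ to $K$.

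Only finitely many costs lie below $1$. So we can fix
\[
\alpha<\beta<\beta'<\alpha'<\min(1,2\alpha)
\]
such that no pattern has a cost in $(\alpha,\alpha')$.

\begin{lemma}\label{l:green}
If $y$ belongs to a trap $K$, then $G(y)\le2\kappa^{-|K|}D(K)$. Moreover,
\[
\E\big[G(0)^{\beta'};\ 0\text{ is not in an optimal trap}\big]<\infty .
\]
\end{lemma}
\begin{proof}
From $y\in K$, the walk can follow a self-avoiding open path to the site of $K$ with the smallest $W$, step up, and never return to the height of $K$. This has probability at least $\kappa^{|K|}/(2D(K))$, which proves the first claim.

Let $y$ lie in no trap, and let $\mathcal C_y$ be its cluster of non-regular sites, empty if $y$ is regular. In the regular case $G(y)\le6$. Otherwise there is an open path of length at most $|\mathcal C_y|$ from $y$ to a site from which no open path leads back to $y$; if there were none, the sites reachable from $y$ would form a trap. From the end of this path, the walk cannot reach $y$ before its next free step. That step goes up with probability at least $1/3$. Hence $G(y)\le6\kappa^{-|\mathcal C_y|}$ in both cases.

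A given set of $n$ sites is non-regular with probability at most $\varepsilon_0^n$. By (\ref{eq:depth}), the depth of a non-optimal trap has a moment of order $\beta'$ at most $\alpha'/(\alpha'-\beta')$. Summing over connected sets, the expectation in the lemma is at most a constant multiple of $\sum_{n\ge0}(C\varepsilon_0/\kappa)^n$, which is finite.
\end{proof}

For $K\in\mathcal K$, let $L(K)$ be the time spent in $K$ before $\tau_1$, and let $N(K)$ be the total time spent in $K$. Both are set to $0$ if $K$ does not appear. By Lemma \ref{l:green}, if $K$ appears then
\begin{equation}\label{eq:second}
E^\omega[N(K)^2]\le C\,D(K)^2 .
\end{equation}
The {\it main trap} $K^*$ is the one maximizing $L(K)$, with ties broken by a fixed rule. If no optimal trap is visited before $\tau_1$, we set $K^*:=\emptyset$ and $L(K^*):=0$. Let $L'$ be the time spent outside all optimal traps before $\tau_1$, and put
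\[
Z:=(L')^\beta+\sum_{K\ne K^*}L(K)^\beta .
\]
Since $\beta<1$, we have $(\tau_1-L(K^*))^\beta\le Z$.

\begin{lemma}\label{l:outside}
We have $\hE[Z]<\infty$.
\end{lemma}
\begin{proof}
It suffices to work under $\P$. Let $N_y'$ be $N_y$ if $y$ lies in no optimal trap, and $0$ otherwise. By Jensen's inequality and Lemma \ref{l:green}, $\E[(N'_y)^{\beta'}]\le C$. H\"older's inequality and Lemma \ref{l:range} then give
\[
\E[(L')^\beta]\le\sum_y\E\big[(N_y')^\beta\1_{\{y\in\mathcal R\}}\big]\le C\sum_y\P(y\in\mathcal R)^{1-\beta/\beta'}<\infty .
\]
Next, by the definition of $K^*$,
\[
\sum_{K\ne K^*}L(K)^\beta\le\sum_{K\ne K'}\big(N(K)N(K')\big)^{\beta/2}\1_{\{K\text{ and }K'\text{ meet }\mathcal R\}} .
\]
If $K$ and $K'$ both appear, they are disjoint and their depths are independent. By (\ref{eq:second}) and the inequalities of Jensen and Cauchy--Schwarz,
\[
E^\omega\big[(N(K)N(K'))^{\beta'/2}\big]\le C\big(D(K)D(K')\big)^{\beta'/2}.
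\]
The right side has bounded mean by (\ref{eq:depth}), because $\beta'/2<\alpha$. H\"older's inequality and Lemma \ref{l:range} now bound the mean of the term $(K,K')$ by $C\ee^{-c(r(K)+r(K'))}$, which is summable.
\end{proof}

\subsection{Occupation time of a deep trap}
We denote by $\hE[\,\cdot\mid K,W]$ the expectation given that $K$ appears and given $(W_x)_{x\in K}$.

\begin{lemma}\label{l:dom}
For all $K\in\mathcal K$ and $t>0$,
\[
\hE\big[\min(1,L(K)/t)\mid K,W\big]\le C\ee^{-c\,r(K)}\min(1,D(K)/t).
\]
\end{lemma}
\begin{proof}
The appearance of $K$ has probability bounded from below, and given the types, $M$ does not depend on the $W_x$. So Lemma \ref{l:range} gives
\[
\P(K\cap\mathcal R\neq\emptyset\mid K,W)\le C\ee^{-c\,r(K)}.
\]
We conclude from $L(K)\le N(K)\1_{\{K\cap\mathcal R\ne\emptyset\}}$, the Cauchy--Schwarz inequality, (\ref{eq:second}) and $\hP\le2\P$.
\end{proof}

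\begin{lemma}\label{l:laplace}
There is $C_*\in(0,\infty)$ such that
\[
\hE\big[1-\ee^{-\tau_1/t}\big]\sim C_*\,t^{-\alpha},\qquad t\to\infty .
\]
\end{lemma}
\begin{proof}
Both $1-\ee^{-\tau_1/t}$ and $\sum_K(1-\ee^{-L(K)/t})$ exceed $1-\ee^{-L(K^*)/t}$ by a non-negative amount which is at most $t^{-\beta}Z$. By Lemma \ref{l:outside},
\begin{equation}\label{eq:sum}
\hE\big[1-\ee^{-\tau_1/t}\big]=\sum_{K\in\mathcal K}\hE\big[1-\ee^{-L(K)/t}\big]+O(t^{-\beta}).
\end{equation}
Fix $K$, write $\gamma_x:=\gamma_{O_x}$, and let $\mu_K(\mathrm dw):=\prod_{x\in K}\gamma_xw_x^{-\gamma_x-1}\d w_x$ on $(0,\infty)^K$. The change of variables $W=tw$ gives
\begin{equation}\label{eq:integral}
t^\alpha\,\hE\big[1-\ee^{-L(K)/t}\big]=\varepsilon^{|K|}\int_{\{\min w\ge1/t\}}\hE\big[1-\ee^{-L(K)/t}\mid K,W=tw\big]\,\mu_K(\mathrm dw).
\end{equation}

We claim that the integrand converges for each $w$. Condition also on $Y$ and on the environment outside $K$. Split the time spent in $K$ into {\it stays}, each ending with a free step. The open steps in $K$ form an irreducible chain with transition probabilities $\omega_0(e)/\omega_0(O_x)$. This chain does not depend on $t$; let $\pi$ be its invariant law. At $x\in K$, a free step in a direction $e\notin O_x$ has probability
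\[
\frac{a(x,e)}{t}+O(t^{-2}),\qquad a(x,e):=\frac{\omega_0(e)}{w_x\,\omega_0(O_x)} ,
\]
where the two vertical directions are merged and the sign is read from $Y$. Put $A:=\sum_{x,e}\pi(x)a(x,e)$. By the ergodic theorem for this finite chain, the duration of a stay divided by $t$ and its last step converge jointly in law, whatever the starting point. The limits are independent. The first is exponential with rate $A$, and the second equals $(x,e)$ with probability $\pi(x)a(x,e)/A$.

Between stays, the law of the walk does not depend on $t$. A free step is vertical with probability at least $1/2$, so the number of stays before the $m$-th vertical step is tight, uniformly in $t$. It follows that $L(K)/t$ converges in law, and the limit is almost surely positive if $0\in K$. This proves the claim.

By Lemma \ref{l:dom}, the integrand in (\ref{eq:integral}) is at most $C\ee^{-c\,r(K)}\min(1,\min w)$, and
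\[
\int\min(1,\min w)\,\mu_K(\mathrm dw)=\int_0^1u^{-\alpha}\d u<\infty .
\]
Dominated convergence, jointly in $K$ and $w$, shows that $t^\alpha$ times the sum in (\ref{eq:sum}) has a finite limit. The patterns containing $0$ make this limit positive.
\end{proof}

\section{Proof of Theorem \ref{t:one}}\label{s:one}

We use (\ref{eq:model}) with two sequences of non-regular sites, $A_n$ for $n\ge1$ and $B_j$ for $j\ge0$:
\[
\begin{array}{c|c|c|c|c}
&\text{probability}&u(e_1)&u(-e_1)&u(e),\ e\ne\pm e_1\\ \hline
A_n&\varepsilon\exp(n^2-3^n/2)&1&\exp(-3^n)&\exp(-3^n)\\
B_j&\varepsilon\exp(-3^j)&\exp(-2\cdot3^j)&1&\exp(-3^{j+1})
\end{array}
\]
The remaining sites are regular, and $\varepsilon$ is small. This environment is elliptic and layered. It satisfies $(T)$ by Lemma \ref{l:range}, and $(E)_0$ with any $\eta<1/3$ by (\ref{eq:bounds}).

The construction rests on the identity $\frac12=\frac13+\frac19+\cdots$, and on the fact that no finite sum of powers of $3$ equals $\frac12$.

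\medskip\noindent{\it Proof of (i).}
We may assume that $U$ is a box with $R$ sites on each side. Fix $y\in U$, and let $I:=U\cap(y+\Z e_1)$ be its row. Let $F$ be the sum of $2\cdot3^j$ over the sites of $I$ of the form $B_j$.

Walking from $y$ straight in the direction $e_1$ until $U$ is left shows that
\[
G_U(y)\le\kappa^{-R}\ee^F .
\]
We can instead walk in the direction $-e_1$ as long as we stand on a site $B_j$. Either we leave $U$, or we stop at a site $z\in I$ which is regular or of the form $A_n$. From $z$, we can step up and never return to this height. So either $G_U(y)\le C$, or $z$ is an $A_n$ and $G_U(y)\le C\exp(3^n)$. Combining the two bounds, for $s\in[1,2]$,
\begin{equation}\label{eq:G}
G_U(y)^s\le C+C\sum_{z\in I}\sum_{n\ge1}\1_{\{z\text{ is }A_n\}}\exp\big(s\min(3^n,F)\big).
\end{equation}

Let $\Sigma_R$ be the set of sums of at most $R$ terms $3^k$, $k\in\Z$, including the empty sum. This set is closed. Indeed, a bounded sequence in $\Sigma_R$ has a subsequence along which each term is constant or tends to $0$. It does not contain $1/2$. Hence $|x-\frac12|/(x+\frac12)$ is bounded from below on $\Sigma_R$ by some $4\delta\in(0,1]$. Since $F/(2\cdot3^n)\in\Sigma_R$, we get
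\[
|F-3^n|\ge4\delta\,(F+3^n).
\]
Take $s:=1+\delta$. Using $\min(a,b)=\frac12(a+b-|a-b|)$, we obtain
\[
s\min(3^n,F)\le\tfrac12(3^n+F)-2\delta F-\delta3^n .
\]
A given choice of the sites $B_j$ in $I\setminus\{z\}$, with their indices, has probability at most $\ee^{-F/2}$. Summing over these choices, we see that the term $(z,n)$ of (\ref{eq:G}) has mean at most
\[
\exp(n^2-\delta3^n)\Big(1+\sum_{j\ge0}\exp(-4\delta3^j)\Big)^R .
\]
This is summable in $n$, and (i) follows from (\ref{eq:exit}).

\medskip\noindent{\it Proof of (ii).}
Let $\sigma_k$ be the time from $H_k$ to the next vertical step. At time $H_k$, the environment at height $k$ is independent of the past. So the $\sigma_k$ are i.i.d.\ under $\P$, and $H_k\ge\sigma_0+\dots+\sigma_{k-1}$. In view of (\ref{eq:linear}), it is enough to prove that $\E[\sigma_0]=\infty$.

Consider the event that the sites $0,e_1,\dots,ne_1$ are $A_n,B_{n-1},\dots,B_0$, in this order. Since $\sum_{j<n}3^j\le3^n/2$, its probability is at least
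\[
\varepsilon^{n+1}\exp(n^2-3^n).
\]
On this event, call {\it escape} a step that is not along an edge of this segment. By (\ref{eq:bounds}), an escape has probability at most $C\exp(-3^n)$ at $0$, and at most $C\exp(-3^{n-i+1})$ at $ie_1$ for $1\le i\le n$.

With the escapes suppressed, the walk is a birth-and-death chain on $\{0,\dots,n\}$. The conductance of its edge $\{i-1,i\}$ is
\[
\prod_{k=1}^{i-1}\exp(-2\cdot3^{n-k})=\exp(3^{n-i+1}-3^n).
\]
During an excursion from $0$, the mean number of visits of this chain to $i\ge1$ is the sum of the conductances at $i$. It is therefore at most $2\exp(3^{n-i+1}-3^n)$. Consequently, the walk escapes before returning to $0$ with probability at most $Cn\exp(-3^n)$. A vertical step is an escape, so $E^\omega[\sigma_0]\ge c\exp(3^n)/n$ on our event. Thus
\[
\E[\sigma_0]\ge c\,\varepsilon^{n+1}\ee^{n^2}/n\qquad\text{for every }n,
\]
and the right side tends to infinity. \qed

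\section{Proof of Theorem \ref{t:two}}\label{s:two}

\noindent{\it Transience.}
For $d\ge4$ the environment is layered, and Lemma \ref{l:range} gives $(T)$. For $d=3$ we use \cite[Theorem 1.1]{cr}, which reads as follows. Assume $(E)_0$, and let $B:=(-70L^3,70L^3)^{d-1}\times(-L,L)$. If
\begin{equation}\label{eq:poly}
\P(X_{T_B}\cdot e_d<L)\le L^{-(15d+5)}
\end{equation}
for some $L\ge c_0$, then $(T')$ holds. The constant $c_0$ depends only on $d$ and on an upper bound for $\max_e\E[\omega(0,e)^{-\bar\eta/2}]$, where $\bar\eta$ is the supremum of the exponents allowed in $(E)_0$.

In our case $\bar\eta=1/40$, and this moment is bounded uniformly in $\varepsilon$. So $c_0$ may be taken independent of $\varepsilon$. For the homogeneous walk $\omega_0$, the left side of (\ref{eq:poly}) decays exponentially in $L$. Fix $L\ge c_0$ for which it is at most half of the right side. Then take $\varepsilon$ so small that $B$ contains a non-regular site with probability at most half of the right side. This gives (\ref{eq:poly}).

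\medskip\noindent{\it Proof of (i).}
Fix $y\in Q$. If an open path from $y$ leaves $Q$, or reaches a regular site of $Q$, then $G_Q(y)\le C$. Otherwise, the sites reachable from $y$ by open steps form a pattern $K\subset Q$. The walk can then go to the site of $K$ with the smallest $W$ and leave $Q$ in one step. So $G_Q(y)\le C\min_{x\in K}W_x$. There are finitely many patterns in $Q$, and Lemma \ref{l:cube} gives
\[
\P(G_Q(y)>t)\le Ct^{-11/10}.
\]
Now apply (\ref{eq:exit}).

\medskip\noindent{\it Proof of (ii).}
At time $H_{3k}$, the environment at heights $\ge3k$ is independent of the past. The set $X_{H_{3k}}+e_3+S$ contains $X_{H_{3k}}$, and its heights lie between $3k$ and $3k+2$. Let $t\ge1$ be an integer. With probability $\varepsilon^8(2t/\kappa)^{-7/8}$, this set carries the types of the pattern $S$, with all $W_x>2t/\kappa$. In that case, with probability at least $1/2$, the next $t$ steps are all open.

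Hence, given the past, $H_{3k+3}-H_{3k}>t$ with probability at least $ct^{-7/8}$. It follows that
\[
\P(H_{3k}\le t)\le\exp(-ckt^{-7/8}).
\]
By the Borel--Cantelli lemma, $H_k\ge k^{8/7-o(1)}$ almost surely. Together with (\ref{eq:linear}), this proves (ii). \qed

\begin{remark}
The gap between the cube and the true exponent grows exponentially with the dimension. Let $d\ge3k+1$, and use the types $\{e:x+e\in S^k\}$, $x\in S^k$. Give such a type the exponent $\gamma$ if all $k$ components of $x$ are costly, and a very small exponent otherwise. Apply the proof of Lemma \ref{l:cube} in each group of three coordinates. It shows that a pattern in $Q$ fills a $3k$-dimensional face and has at least $4^k$ sites of exponent $\gamma$, whereas $S^k$ has $3^k$ such sites. In high dimension, $T_Q$ can therefore have arbitrarily many moments while $\alpha$ is arbitrarily small.
\end{remark}

\section{Proof of Theorem \ref{t:scaling}}\label{s:scaling}

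The increments $\tau_{k+1}-\tau_k$, $k\ge1$, are i.i.d., and $\tau_1$ is finite. By Lemma \ref{l:laplace}, for $u,\lambda>0$,
\[
\hE\big[\ee^{-\lambda\tau_1/n}\big]^{\lfloor un^\alpha\rfloor}\longrightarrow\exp(-C_*u\lambda^\alpha).
\]
So the finite-dimensional laws of $(\tau_{\lfloor un^\alpha\rfloor}/n)_{u>0}$ converge to those of $(V_\alpha(C_*u))_{u>0}$.

Put $\tau_0:=0$ and $k(t):=\max\{k:\tau_k\le t\}$. Since $\{k(t)\ge k\}=\{\tau_k\le t\}$, the finite-dimensional laws of $(n^{-\alpha}k(tn))_{t\ge0}$ converge to those of $V_\alpha^{-1}/C_*$. These processes are non-decreasing and the limit is continuous. The convergence therefore holds for the uniform topology on $[0,T]$.

By Lemma \ref{l:range}, the blocks have integrable diameters. With $v:=\hE[X_{\tau_1}]$, the law of large numbers gives
\[
\max_{j\le\tau_k}|X_j-k(j)\,v|=o(k)\qquad\text{a.s.}
\]
Since $n^{-\alpha}k(Tn)$ is tight, $n^{-\alpha}(X_{\lfloor tn\rfloor}-k(tn)v)$ tends to $0$ in probability, uniformly on $[0,T]$. The theorem follows with $v^\#:=v/C_*$. Note that $v\cdot e_d\ge1$. \qed

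\section{Proof of Theorem \ref{t:aging}}\label{s:aging}

Lemma \ref{l:laplace} and Karamata's Tauberian theorem give
\begin{equation}\label{eq:tail}
\hP(\tau_1>t)\sim\frac{C_*}{\Gamma(1-\alpha)}\,t^{-\alpha}.
\end{equation}
We may thus apply the Dynkin--Lamperti theorem \cite[Section XIV.3]{feller}. It states that $(n-\tau_{k(n)})/n$ converges in law to a variable with a density on $(0,1)$, and that
\begin{equation}\label{eq:dynkin}
\P\big(k(hn)=k(n)\big)\longrightarrow\frac{\sin(\alpha\pi)}{\pi}\int_0^{1/h}y^{\alpha-1}(1-y)^{-\alpha}\d y .
\end{equation}
It remains to locate the walk inside its block. Let $K_n$ be the main trap of block $k(n)$.

\begin{proposition}\label{p:loc}
We have $\P(X_n\in K_n)\to1$ as $n\to\infty$.
\end{proposition}
\begin{proof}
Fix $\xi>0$. Choose $J$ large and $\eta$ small so that, for large $n$, with probability at least $1-\xi$,
\[
1\le k(n)\le Jn^\alpha\qquad\text{and}\qquad n-\tau_{k(n)}\ge2\eta n .
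\]
By Lemma \ref{l:outside} and Markov's inequality, with probability tending to one, each of the blocks $1,\dots,\lfloor Jn^\alpha\rfloor$ spends a time at most $n^{\alpha/\beta}\log n=o(n)$ outside its main trap. On these events, the time spent in $K_n$ is at least $\eta n$.

By Lemma \ref{l:dom} and (\ref{eq:depth}), for $\eta'>0$,
\[
\sum_{K\in\mathcal K}\hP\big(L(K)\ge\eta n,\ D(K)<\eta'n\big)\le C\eta^{-1}(\eta')^{1-\alpha}n^{-\alpha}.
\]
Take $\eta'$ small. After discarding another event of probability $\xi$, we have $D(K_n)\ge\eta'n$.

Let $0<\delta<\eta$. Let $\sigma$ be the first time after $(1-\delta)n$ at which the walk is in a trap of depth at least $\eta'n$. This is a stopping time under $P^\omega$. On the events above, the interval $[(1-\delta)n,n]$ lies in block $k(n)$, so the walk visits $K_n$ during this interval. In particular $\sigma\le n$, and the visit takes place in $[\sigma,n]$.

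The probability that $\sigma\le n$ and that a free step occurs between $\sigma$ and $n$ is at most $\delta/(\kappa\eta')$. If no free step occurs, the walk stays in a single trap during $[\sigma,n]$, and this trap must be $K_n$. Hence
\[
\limsup_{n\to\infty}\P(X_n\notin K_n)\le2\xi+\delta/(\kappa\eta').
\]
Let $\delta\to0$ and then $\xi\to0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{t:aging}.}
By Proposition \ref{p:loc} at times $n$ and $\lfloor hn\rfloor$, the event $\{k(hn)=k(n)\}$ implies $|X_{\lfloor hn\rfloor}-X_n|\le R$, up to an event of vanishing probability.

Conversely, the heights of $X_n$ and $X_{\lfloor hn\rfloor}$ differ by at least $k(hn)-k(n)$. So it suffices to show that $\P(1\le k(hn)-k(n)\le R)\to0$. For $J$ large and $\eta$ small, outside an event of small probability, blocks $k(n)$ and $k(hn)$ both last at least $\eta n$ and have indices in $[1,Jn^\alpha]$. By (\ref{eq:tail}), the probability that there are two distinct such blocks with indices at distance at most $R$ is at most
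\[
CJRn^\alpha(\eta n)^{-2\alpha}\longrightarrow0 .
\]
The theorem now follows from (\ref{eq:dynkin}). \qed

\section{Proof of Proposition \ref{p:returns}}\label{s:returns}

Choose $a>0$ with $\P(\rho\ge r)\le C\ee^{-2ar}$. By the strong Markov property and translation invariance, each $N_y$ is stochastically dominated by $N$ under $\P$. Therefore
\[
\E[\tau_1]\le\sum_y\E\big[N_y\1_{\{\rho\ge|y|\}}\big]\le\sum_y\Big(C\ee^{-a|y|}+\E\big[N;\,N>\ee^{a|y|}\big]\Big).
\]
The right side is at most $C+C\,\E[N(\log N)^d]$. If this is finite, then $\hE[\tau_1]<\infty$ and the walk is ballistic.

For the second claim, let $r:=\lceil a^{-1}\log t\rceil$ and $u:=\lfloor t/(r+1)\rfloor-1$. Let $q$ be the $\P$-probability that the first $u$ steps stay in $\{x:x\cdot e_d\ge0,\ |x|\le2r\}$.

All visits to $0$ occur before $\tau_1$. So on $\{N>t,\ \rho\le r\}$, the walk stays within distance $r$ of $0$ up to time $t$. Cut this part of the trajectory at the times when the height reaches a new minimum. There are at most $r+1$ pieces, so one of them has at least $u$ steps. It starts at the first visit to some site $y$ with $|y|\le r$, stays at or above the height of $y$, and stays within distance $2r$ of $y$. The quenched strong Markov property and a union bound over $y$ give
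\[
\P(N>t)\le Ct^{-2}+Cr^dq .
\]
The event defining $q$ can be tested at the hitting times of the heights $0,\,2r+1,\,2(2r+1),\dots$, each time from the current position. Each test uses a part of the environment not seen before, so the tests are independent. A success delays the walk by $u$ steps. Hence
\[
\P(H_n<u)\le(1-q)^{\lfloor n/(2r+1)\rfloor}.
\]
If the walk is ballistic, the left side tends to $1$ for $n=\lfloor cu\rfloor$ with $c$ small enough. Then $q\le Cr/u\le Cr^2/t$, and $\P(N>t)\le Cr^{d+2}/t$. \qed

\end{document}
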